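\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sd}{\mathbb S^{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Dw}{D_{\textup{wedge}}}

\begin{document}

\title[One Bit Sensing and Wedge Discrepancy]
{One Bit Sensing and Wedge Discrepancy without Regular Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(d,\delta)$ be the least number of hyperplanes through the origin for which
the fraction separating any two points of $\Sd$ is within $\delta$ of their
normalized geodesic distance. Bilyk and Lacey showed that $N(d,\delta)$ has order
$\delta^{-2+\frac{2}{d+1}}$, up to a logarithmic factor. We give a short,
self-contained proof, with constants polynomial in $d$ on both sides. For the upper
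bound we sort the points of the sphere by lune and then by latitude, and cut the
sorted list into $N$ parts of equal measure. This replaces the theorem on equal-area
partitions with small diameters. For the lower bound we apply a power series argument
of Bilyk and Brauchart directly to spherical wedges, so that the theorems of Beck and
Bl\"umlinger are not needed.
\end{abstract}

\maketitle

\section{Introduction}

How many hyperplanes does it take before the distance between any two points of a
sphere can be read off, with error less than $\delta$, by counting the hyperplanes
that pass between them? Bilyk and Lacey \cite{BL} answered this question up to a
logarithmic factor. Their proof rests on three substantial results: the existence of
regular partitions of the sphere, Beck's lower bound for spherical caps, and
Bl\"umlinger's comparison of slices with caps. The proof given here uses none of them.

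Throughout, $d\ge1$, $|\cdot|$ is the Euclidean norm, and $\sigma$ is the uniform
probability measure on $\Sd\subset\mathbb R^{d+1}$. We put
$d(x,y)=\frac1\pi\arccos(x\cdot y)$ and $\sgn 0=1$. A set
$Z=\{z_1,\dots,z_N\}\subset\Sd$ defines the \emph{sign-linear} map
\[
\varphi_Z:\Sd\to\{-1,1\}^N,\qquad \varphi_Z(x)=\big(\sgn(x\cdot z_j)\big)_{j=1}^N .
\]
Write $d_H$ for the fraction of coordinates in which two sign vectors differ, and let
\[
\Delta_Z(x,y)=d_H\big(\varphi_Z(x),\varphi_Z(y)\big)-d(x,y).
\]

\begin{definition}
For $0<\delta<1$, the map $\varphi_Z$ has the \emph{$\delta$-restricted isometry
property} ($\delta$-RIP) if $\sup_{x,y\in\Sd}|\Delta_Z(x,y)|<\delta$. The least size
of such a set $Z$ is denoted by $N(d,\delta)$.
\end{definition}

\begin{theorem}[Bilyk--Lacey]\label{t.main}
For every $d\ge1$ and $0<\delta<1$,
\[
N(d,\delta)\approx_{\log}\delta^{-2+\frac2{d+1}},
\]
meaning that the two sides agree up to constants depending on $d$ and a power of
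$1+\log\frac1\delta$.
\end{theorem}

We prove this in the explicit form of Theorem \ref{t.explicit} below.

\subsection*{One-Bit Sensing}
The coordinates of $\varphi_Z(x)$ are the one-bit measurements of Boufounos and
Baraniuk \cite{BoBa}. Plan and Vershynin \cite{PV} studied the $\delta$-RIP for
independent uniform $z_j$. In that model the central limit theorem forces $N$ to be
at least of order $\delta^{-2}$. Theorem \ref{t.main} measures how much is gained by
placing the hyperplanes with care.

\subsection{Discrepancy}
As in \cite{BL}, the problem is one of discrepancy with respect to the \emph{wedges}
\[
W_{xy}=\{z\in\Sd:\ \sgn(x\cdot z)\ne\sgn(y\cdot z)\}.
\]
The projection of a uniform point of $\Sd$ onto a plane containing $x$ and $y$ has a
uniform direction. This gives Crofton's formula
\begin{equation}\label{e.crofton}
\sigma(W_{xy})=d(x,y).
\end{equation}
Consequently
\begin{equation}\label{e.nu}
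\Delta_Z(x,y)=\nu(W_{xy}),\qquad\text{where}\quad
\nu=\frac1N\sum_{j=1}^N\delta_{z_j}-\sigma .
\end{equation}
The \emph{wedge discrepancy} of $Z$ is $\Dw(Z)=\sup_{x,y}|\nu(W_{xy})|$. We write
$\|\Delta_Z\|_2$ for the norm of $\Delta_Z$ in $L^2(\sigma\times\sigma)$.

\subsection{A point of reference: the earlier proofs}
The upper bound in \cite{BL} follows Beck's method of jittered sampling \cite{Be1}.
One divides the sphere into $N$ cells of equal measure and diameter $O(N^{-1/d})$, and
draws one point from each cell. The construction of the cells is a theorem in its own
right, due to Feige and Schechtman \cite{FS} and made quantitative by Leopardi
\cite{Le}; see also \cite{GL}. One then needs a finite family of sets approximating
all wedges from inside and outside, and an estimate for the neighborhoods of the
boundaries of those sets.

We keep jittered sampling but give up all control of the diameters. Our cells need not
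be small, or even connected. All that matters is that each hyperplane cuts few of
them, and Lemma \ref{l.cut} achieves this with one sort. The principle that only this
\emph{crossing number} matters comes from computational geometry
\cite{CW,Ma1,MWW}, where structures with low crossing number are built for arbitrary
point sets by iterative reweighting. Cutting a linear order into intervals of equal
measure is also a known device: He and Owen \cite{HO} do so along the Hilbert curve in
the cube, again to obtain small diameters. We do not know of an earlier appearance of
the partition used here. In place of approximating families we use the classical
symmetrization of Vapnik and Chervonenkis \cite{VC}.

The lower bound in \cite{BL} passes from wedges to slices, from slices to caps by
Bl\"umlinger's argument with spherical harmonics \cite{Bl}, and ends with Beck's
Fourier-analytic theorem \cite{Be2}. Bilyk and Dai \cite{BD} later gave another proof
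of Beck's theorem through Gegenbauer expansions. Bilyk and Brauchart \cite{BB} then
found an elementary one. They expand the kernel in Stolarsky's invariance principle
\cite{St} in powers of the inner product, discard the low powers by positivity, and
keep only the diagonal terms of the high powers. They also formulate this for general
kernels in terms of Taylor coefficients. The mechanism of our lower bound is theirs.
We apply it to the wedge kernel $\arcsin^2 t$, which removes slices and caps from the
argument. For this kernel only even powers occur, and one elementary inequality
controls both the Taylor coefficients and the moments of the sphere.

\subsection{Main results}

\begin{theorem}\label{t.disc}
Let $d\ge1$ and $N\ge1$.
\begin{description}
\item[Upper Bound] Some $N$-point set $Z\subset\Sd$ satisfies
\begin{equation}\label{e.upper}
\Dw(Z)\le 17\,d^{\frac34}\,N^{-\frac12-\frac1{2d}}\sqrt{\log 3N}.
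\end{equation}
\item[Lower Bound] Every $N$-point set $Z\subset\Sd$ satisfies
\begin{equation}\label{e.lower}
\Dw(Z)\ge\|\Delta_Z\|_2\ge\tfrac16\,d^{-\frac14}\,N^{-\frac12-\frac1{2d}}.
\end{equation}
\end{description}
\end{theorem}

Since $17\sqrt{\log 3N}\le20\sqrt{\log N}$ for $N\ge18$, the bound \eqref{e.upper}
contains the estimate of \cite{BL}, whose constant is $20d^{\frac34+\frac1{4d}}$ for
$N\ge100d$. The constant in the lower bound is left unspecified in \cite{BL}.
Solving for $N$ gives Theorem \ref{t.main} in the following form.

\begin{theorem}\label{t.explicit}
For every $d\ge1$ and $0<\delta<1$,
\[
\frac{\delta^{-2+\frac2{d+1}}}{36\sqrt d}\le N(d,\delta)\le
3500\,d^{\frac32}\,\delta^{-2+\frac2{d+1}}
\Big(1+\log d+\log\frac1\delta\Big)^{\frac d{d+1}}.
\]
\end{theorem}

The corresponding statement in \cite{BL} has the same powers of $\delta$ and of the
logarithm, with $4000\,d^{\frac52-\frac2{d+1}}$ in place of $3500\,d^{\frac32}$. The
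gain in $d$ comes only from the way we solve for $N$.

Along the way we reprove the second main result of \cite{BL}.

\begin{theorem}[Stolarsky principle for wedges]\label{t.stol}
For every $N$-point set $Z\subset\Sd$,
\[
\|\Delta_Z\|_2^2=\frac1{N^2}\sum_{i,j=1}^N\Big(\frac12-d(z_i,z_j)\Big)^2
-\iint\Big(\frac12-d(z,w)\Big)^2d\sigma(z)\,d\sigma(w).
\]
\end{theorem}

The upper bounds are proved in \S\ref{s.js}. Theorem \ref{t.stol} and the estimate
\eqref{e.lower} are proved in \S\ref{s.stol}, which is independent of \S\ref{s.js}.

\section{Jittered sampling}\label{s.js}

\subsection{Partitions of the sphere by sorting}
We need two standard volume estimates. First, for $x\in\Sd$ and $0\le s\le1$,
\begin{equation}\label{e.belt}
\sigma\{z:\ |x\cdot z|\le s\}\le s\sqrt d .
\end{equation}
For $d=1$ the left side is $\frac2\pi\arcsin s\le s$. For $d\ge2$ the density of
$x\cdot z$ is largest at $0$, where it equals
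$\Gamma(\frac{d+1}2)/\big(\sqrt\pi\,\Gamma(\frac d2)\big)$. By the log-convexity of
$\Gamma$ this is at most $\sqrt{d/2\pi}\le\frac12\sqrt d$.

Second, let $0<r<2$, and let $u_1,\dots,u_M$ be a maximal $r$-separated subset of
$\mathbb S^{d-1}\subset\mathbb R^d$. Every point of $\mathbb S^{d-1}$ is within $r$ of
some $u_i$. The open balls of radius $\frac r2$ about the $u_i$ are disjoint and lie in
the shell $1-\frac r2\le|v|\le1+\frac r2$, so
\begin{equation}\label{e.net}
M\le\Big(\frac2r+1\Big)^d-\Big(\frac2r-1\Big)^d\le2d\Big(\frac2r+1\Big)^{d-1}.
\end{equation}

Say that $x$ \emph{cuts} a set $S\subset\Sd$ if $\sgn(x\cdot z)$ is not constant for
$z\in S$.

\begin{lemma}\label{l.cut}
For all $d,N\ge1$ there are disjoint Borel sets $S_1,\dots,S_N\subset\Sd$, each of
measure $1/N$, such that every $x\in\Sd$ cuts at most
$\kappa=14\sqrt d\,N^{1-\frac1d}$ of them.
\end{lemma}

\begin{proof}
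Put $n=N^{1/d}$. If $n\le14$, then $\kappa\ge N$ and any partition into equal parts
will do. Otherwise take $r=4/n$ and $u_1,\dots,u_M$ as above. Then
$\frac2r+1\le\frac47n$, and $\sqrt d\le(\frac74)^{d-1}$, so \eqref{e.net} gives
$M\le2\sqrt d\,n^{d-1}$.

Discard the two poles, and write the other points of $\Sd$ as
\[
z=(\cos\theta,\ u\sin\theta),\qquad 0<\theta<\pi,\quad u\in\mathbb S^{d-1}.
\]
We say that $z$ lies in the $i$th \emph{lune} if $u_i$ is the net point nearest to
$u$, with ties going to the smallest index. Sort the sphere by the key
\[
h(z)=i+\theta/\pi\ \in(i,i+1).
\]
The level sets of $h$ are null. Hence there are $1=q_0<q_1<\dots<q_N=M+1$ for which
each of the sets
\[
S_j=\{z:\ q_{j-1}<h(z)\le q_j\}
\]
has measure $1/N$.

Fix $x=(x_0,x')\in\Sd$, and let $g_i(\theta)=x_0\cot\theta+x'\cdot u_i$. In the $i$th
lune we have $|u-u_i|\le r$, and therefore
$|x\cdot z-g_i(\theta)\sin\theta|\le r\sin\theta$. This leaves three cases:
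\begin{align*}
g_i(\theta)>r&\ \Longrightarrow\ x\cdot z>0,\\
|g_i(\theta)|\le r&\ \Longrightarrow\ |x\cdot z|\le2r,\\
g_i(\theta)<-r&\ \Longrightarrow\ x\cdot z<0.
\end{align*}
As $g_i$ is monotone, the case changes at no more than two values of $\theta$ in each
lune. So there are at most $3M$ values of the key at which the lune or the case
changes, and at most $3M$ of the intervals $(q_{j-1},q_j]$ contain such a value.

Each remaining $S_j$ falls entirely under one case. If $x$ cuts it, that case is the
middle one, and $S_j$ lies in the belt $|x\cdot z|\le2r$. By \eqref{e.belt}, this belt
has room for at most $2r\sqrt d\,N$ of the sets. The number of sets cut by $x$ is
thus at most
\[
3M+2r\sqrt d\,N\le(6+8)\sqrt d\,n^{d-1}=\kappa .\qedhere
\]
\end{proof}

\subsection{Finite families}
The next two facts are textbook material; the first goes back to Schl\"afli. We include
the proofs for completeness.

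\begin{lemma}\label{l.finite}
\textup{(a)} For $v_1,\dots,v_n\in\mathbb R^m$, the vector
$(\sgn(x\cdot v_i))_{i=1}^n$ takes at most $(n+1)^m$ values as $x$ ranges over
$\mathbb R^m$.

\textup{(b)} Let $\mathcal A\subset\mathbb R^N$ be finite and nonempty, with
$|a|^2\le R$ for all $a\in\mathcal A$, where $R>0$. If $\varepsilon$ is uniform on
$\{-1,1\}^N$, then
\[
\E\max_{a\in\mathcal A}|\varepsilon\cdot a|\le\sqrt{2R\log(2\,\#\mathcal A)}.
\]
\end{lemma}

\begin{proof}
(a) Let $P(n,m)$ be the largest possible number of values, so that $P(0,m)=P(n,0)=1$.
The points $x$ with prescribed first $n-1$ signs form a convex set. The last sign can
take both values on this set only if $v_n\neq0$ and the set meets the hyperplane
$v_n^\perp$. Hence $P(n,m)\le P(n-1,m)+P(n-1,m-1)$. By induction this is at most
$n^m+n^{m-1}\le(n+1)^m$.

(b) For $\lambda>0$, Jensen's inequality and $\cosh t\le e^{t^2/2}$ give
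\[
\exp\big(\lambda\,\E\max_a|\varepsilon\cdot a|\big)
\le\sum_a2\,\E\cosh(\lambda\,\varepsilon\cdot a)
\le2\,\#\mathcal A\;e^{\lambda^2R/2}.
\]
Take $\lambda^2=2R^{-1}\log(2\,\#\mathcal A)$.
\end{proof}

\subsection{The wedge discrepancy of jittered sampling. Proof of the upper bound}
Take the sets $S_j$ of Lemma \ref{l.cut}. Choose $z_j$ and $z_j'$ uniformly in $S_j$,
all $2N$ points independently, and let $Z=\{z_1,\dots,z_N\}$. Define
$a_{xy}\in\{-1,0,1\}^N$ by
\[
a_{xy}(j)=\mathbf 1_{W_{xy}}(z_j)-\mathbf 1_{W_{xy}}(z_j').
\]
Averaging $\sum_ja_{xy}(j)$ over the points $z_j'$ gives $N\Delta_Z(x,y)$. Moreover,
exchanging $z_j$ with $z_j'$ preserves the joint law of the points and changes the
sign of $a_{xy}(j)$. So, with independent uniform signs $\varepsilon_j$,
\[
N\,\E\,\Dw(Z)\le\E\sup_{x,y}\Big|\sum_ja_{xy}(j)\Big|
=\E\sup_{x,y}|\varepsilon\cdot a_{xy}| .
\]
(The suprema are Lebesgue measurable, since their superlevel sets are projections of
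Borel sets.)

Now fix the $2N$ points. The entry $a_{xy}(j)$ vanishes unless $x$ or $y$ cuts $S_j$,
so $|a_{xy}|^2\le2\kappa$. The vector $a_{xy}$ is determined by the signs of $x$ and of
$y$ against the $2N$ points. By Lemma \ref{l.finite}(a) it takes at most
$(2N+1)^{2d+2}\le\frac12(3N)^{5d}$ values. Lemma \ref{l.finite}(b) now yields
\[
N\,\E\,\Dw(Z)\le\sqrt{4\kappa\cdot5d\log3N}
=\sqrt{280\,d^{\frac32}N^{1-\frac1d}\log3N}.
\]
Since $280<17^2$, some outcome $Z$ satisfies \eqref{e.upper}.\qed

\begin{proof}[Proof of Theorem \ref{t.explicit}]
Put $p=\frac d{d+1}$, so that $-2p=-2+\frac2{d+1}$. If $\varphi_Z$ has the
$\delta$-RIP, then \eqref{e.lower} gives
$N^{1/p}>(36\sqrt d)^{-1}\delta^{-2}$. This implies the lower bound.

For the upper bound let $A=289\,d^{3/2}\delta^{-2}$ and
$N=\lceil(2A\log A)^p\rceil$. As $A\ge289$, we have $3N\le6A\log A+3<A^2$, and hence
\[
A\log3N<2A\log A\le N^{1/p}.
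\]
This says exactly that the right side of \eqref{e.upper} is less than $\delta$. Thus
$N(d,\delta)\le N$. Finally, $\log A\le6\Lambda$ with
$\Lambda=1+\log d+\log\frac1\delta$, so
$N\le3468\,d^{3/2}\delta^{-2p}\Lambda^p+1\le3500\,d^{3/2}\delta^{-2p}\Lambda^p$.
\end{proof}

\section{Stolarsky principle and the lower bound}\label{s.stol}

Let $Z$ be any $N$-point set, and let $\nu$ be as in \eqref{e.nu}. For continuous $f$
on $[-1,1]$, the integral $\int f(z\cdot w)\,d\sigma(w)$ does not depend on $z$.
Expanding $\nu\times\nu$ therefore gives
\begin{equation}\label{e.energy}
\iint f(z\cdot w)\,d\nu(z)\,d\nu(w)
=\frac1{N^2}\sum_{i,j=1}^Nf(z_i\cdot z_j)-\iint f(z\cdot w)\,d\sigma(z)\,d\sigma(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.stol}]
Since $\nu$ has total mass zero,
\[
\Delta_Z(x,y)=-\frac12\int\sgn(x\cdot z)\sgn(y\cdot z)\,d\nu(z).
\]
By \eqref{e.crofton},
\[
\int\sgn(x\cdot z)\sgn(x\cdot w)\,d\sigma(x)=1-2d(z,w)=\frac2\pi\arcsin(z\cdot w).
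\]
Square the first formula, and use the second to integrate in $x$ and in $y$. The
result is
\begin{equation}\label{e.arcsin}
\|\Delta_Z\|_2^2=\frac1{\pi^2}\iint\arcsin^2(z\cdot w)\,d\nu(z)\,d\nu(w).
\end{equation}
By \eqref{e.energy}, this is the stated identity.
\end{proof}

\subsection{The $L^2$ wedge discrepancy of an arbitrary set. Proof of the lower bound}
For $k\ge1$ the even moments of the sphere are
\[
m_{k,d}=\int(z\cdot w)^{2k}\,d\sigma(w)=\prod_{i=1}^k\frac{2i-1}{2i-1+d},
\]
as one sees by dividing $\E g_1^{2k}$ by $\E|g|^{2k}$ for a standard Gaussian vector
$g$ in $\mathbb R^{d+1}$. Since $l/(l+d)$ increases with $l$,
\begin{equation}\label{e.moment}
m_{k,d}^2\le\prod_{l=1}^{2k}\frac l{l+d}=\prod_{l=1}^d\frac l{l+2k}
\le\Big(\frac d{2k}\Big)^d .
\end{equation}
The same numbers, with $d=1$, appear in Euler's series
\begin{equation}\label{e.euler}
\arcsin^2t=\sum_{k\ge1}c_kt^{2k},\qquad
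c_k=\frac1{2k^2\,m_{k,1}}\ge\frac{k^{-3/2}}{\sqrt2}.
\end{equation}
The coefficients can be read off from the equation $(1-t^2)f''-tf'=2$ satisfied by
$f=\arcsin^2$, and the inequality is \eqref{e.moment}. They are positive with sum
$\pi^2/4$, so the series converges uniformly on $[-1,1]$. Hence \eqref{e.arcsin}
becomes
\[
\pi^2\|\Delta_Z\|_2^2=\sum_{k\ge1}c_kE_k,\qquad
E_k=\iint(z\cdot w)^{2k}\,d\nu(z)\,d\nu(w).
\]

Following \cite{BB}, we bound $E_k$ in two ways:
\[
E_k=\Big|\int z^{\otimes2k}\,d\nu(z)\Big|^2\ge0
\qquad\text{and}\qquad
E_k\ge\frac1N-m_{k,d}.
\]
The first is the Sidelnikov--Welch inequality. The second follows from
\eqref{e.energy} on dropping the terms with $i\ne j$, which are nonnegative.

Let $K=\lceil\frac d2(2N)^{2/d}\rceil$, so that $\sqrt K\le2\sqrt d\,N^{1/d}$. For
$k\ge K$, \eqref{e.moment} gives $m_{k,d}\le\frac1{2N}$, and so $E_k\ge\frac1{2N}$.
Discarding the terms with $k<K$ and using \eqref{e.euler}, we obtain
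\[
\pi^2\|\Delta_Z\|_2^2\ge\frac1{2\sqrt2\,N}\sum_{k\ge K}k^{-3/2}
\ge\frac1{\sqrt2\,N\sqrt K}\ge\frac{N^{-1-\frac1d}}{2\sqrt{2d}} .
\]
Since $2\sqrt2\,\pi^2<36$, this proves \eqref{e.lower}. The proofs of Theorems
\ref{t.disc}, \ref{t.explicit} and \ref{t.main} are now complete.\qed

\subsection{Two remarks}
The order of $N$ in \eqref{e.lower} is sharp for the $L^2$ norm. For the random set of
\S\ref{s.js}, the quantity $N\Delta_Z(x,y)$ is a sum of at most $2\kappa$ independent
centered indicators. Therefore $\E\|\Delta_Z\|_2^2\le7\sqrt d\,N^{-1-\frac1d}$.

Up to its boundary, the wedge $W_{xy}$ is the disjoint union of the slice
$\{z:\ x\cdot z>0>y\cdot z\}$ and the slice with $x$ and $y$ exchanged. The $L^2$ slice
discrepancy is thus at least $\frac12\|\Delta_Z\|_2$. So \eqref{e.lower} also gives
Bl\"umlinger's lower bound for slices \cite{Bl}, for which Matou\v sek \cite{Ma2} asked
for a simple proof.

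\end{document}
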